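\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{natbib}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\title{Multivariate Canonical Noise:\\ Staircase Loops and the Geometry of Sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A canonical noise distribution is an additive noise that meets a prescribed $f$-differential privacy guarantee exactly and has a monotone likelihood ratio. In one dimension every nontrivial guarantee has one. In higher dimensions, \citet{AD} showed that pure differential privacy has none, and gave constructions for guarantees that can be divided or decomposed. We prove that pure differential privacy is the only exception. Every other nontrivial guarantee has canonical noise in every dimension, for every norm whose unit ball has a vertex. No other norm has this property. We also show that approximate differential privacy and Laplace differential privacy have canonical noise for all norms, including the Euclidean norm.
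\end{abstract}

\section{Introduction}\label{sec:intro}

A data curator who promises a level of privacy would like to provide that level exactly. The usual way to keep such a promise is to add noise to a statistic before releasing it. When the promise is a whole curve of testing errors, rescaling a familiar noise will seldom match it, and the release is then more private than promised along part of the curve. This raises a basic question: which privacy guarantees can additive noise attain? The answer is known for scalar statistics. This paper studies vectors.

We work with the $f$-differential privacy of \citet{DRS}. A guarantee is a \emph{tradeoff function} $f$, which bounds the errors of every test between two neighboring databases. A norm on $\R^d$ describes how far one individual can move the statistic. A \emph{canonical noise distribution} (CND) is a symmetric noise that satisfies $f$ for every shift in the unit ball, attains $f$ for some shift, and has a monotone likelihood ratio along each shift that attains $f$.

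\citet{AV} constructed a one-dimensional CND for every nontrivial symmetric $f$. \citet{AD} posed the existence problem for $d\ge2$. They found constructions when $f$ is infinitely divisible under group privacy, and when $f$ is a composition of $d$ nontrivial guarantees. They also proved that pure $\eps$-differential privacy, which has neither property, has no multivariate CND. Their results leave open what happens between these cases.

The difficulty comes from the directions transverse to the shift that attains $f$. The density has to decay in those directions, since it is integrable. However, this decay helps to detect nearby shifts, and the privacy budget has already been spent. Our construction obtains the decay from a \emph{loop}. As one moves away from the center, one threshold of the likelihood ratio travels out and back. At the end of each trip the threshold is restored, and the corresponding factor of the density has dropped by a fixed ratio. A loop needs the log-likelihood ratio to have two different magnitudes. Among guarantees with finite privacy loss, only pure differential privacy fails to supply them.

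Our first main result, Theorem~\ref{thm:f}, determines the tradeoff functions that have multivariate canonical noise. In every dimension $d\ge2$, they are all the nontrivial symmetric tradeoff functions except those of pure differential privacy. Moreover, the norm can be prescribed, provided that its unit ball has a vertex. This includes $\ell_1$, $\ell_\infty$ and all other polyhedral norms.

The second main result, Theorem~\ref{thm:norm}, shows that the vertex is necessary. A norm admits a CND for all of these tradeoff functions if and only if its unit ball has a vertex. The composition of two identical pure guarantees already detects the difference.

Finally, Theorem~\ref{thm:all} treats two important classes for which the norm is irrelevant. They are the guarantees that allow a positive probability of infinite privacy loss, such as $(\eps,\delta)$-differential privacy with $\delta>0$, and the Laplace guarantees. Together with the results of \citet{AD}, this decides existence for pure, approximate, Gaussian and Laplace differential privacy under every norm (Corollary~\ref{cor:table}).

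\subsection{What does canonical noise guarantee?}

Canonical noise makes the stated guarantee a complete description of the worst-case privacy of the mechanism. It does not by itself guarantee accuracy. The definition requires equality for one shift, and our constructions use this freedom: they may be widely spread in the transverse directions. Our theorems concern which guarantees can be attained, and we make no claim about optimal error.

\subsection{Relation to literature}

Calibration of noise to sensitivity goes back to \citet{DMNS}. Much of the later work on vector-valued noise optimizes accuracy under an $\eps$ or $(\eps,\delta)$ constraint; see \citet{HT}, \citet{GKOV} and, recently, \citet{WBP}. These papers do not prescribe the entire tradeoff function. \citet{AV} connect canonical noise to optimal private tests, and \citet{AR} establish its concentration properties. Both papers treat scalar noise.

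The closest work is \citet{AD}, whose definition we use unchanged. Their two general constructions have independent coordinates. One covers compositions under the $\ell_\infty$ norm, and the other covers infinitely divisible tradeoff functions under the $\ell_1$ norm. They also obtain CNDs for Gaussian and $(0,\delta)$ guarantees under all norms, for $(\eps,\delta)$ guarantees under $\ell_\infty$, and for Laplace guarantees under $\ell_1$ and $\ell_\infty$. Their impossibility theorem for pure differential privacy supplies one implication of Theorem~\ref{thm:f}.

Three further ingredients come from earlier work. Building a density outward from a central interval is the method of \citet{AV}, which we carry out along a family of surfaces. Staircase densities, including $\ell_1$ staircases like the one in Section~\ref{sec:example}, are studied by \citet{GKOV}. We compare tradeoff functions through the privacy profiles of \citet{BBG}, using the duality in \citet{DRS}. The three-piece tradeoff functions in Theorem~\ref{thm:norm} describe pure differential privacy with an additional total variation bound, as in \citet{GI}.

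\subsection{The structure of the paper}

Section~\ref{sec:example} works through an example in the plane. Section~\ref{sec:model} gives the definitions and a criterion for canonical noise, and Section~\ref{sec:loops} introduces staircases and loops. Sections~\ref{sec:f} and~\ref{sec:norm} characterize the tradeoff functions and the norms. Section~\ref{sec:bench} treats the standard guarantees, and Section~\ref{sec:conclusion} lists what remains open. The proofs are in Appendix~\ref{app}.

\section{A staircase in the plane: motivating example}\label{sec:example}

Consider the density
\[
g(t,u)\ \propto\ 2^{-\lceil\,|t|+|u|/8-1/2\,\rceil},\qquad (t,u)\in\R^2,
\]
and the horizontal shift $(1,0)$. For $y>0$, the likelihood ratio $g(y-\half,u)/g(y+\half,u)$ equals $1$ below the threshold $\dist(|u|/8,\Z)$ and equals $2$ above it. It is therefore monotone on every horizontal line.

Now let $u$ increase from $0$ to $8$. The threshold moves from $0$ to $1/2$ and returns to $0$. The lines $u=0$ and $u=8$ have identical likelihood ratios, but $g(t,8)=g(t,0)/2$. Repeating this trip makes $g$ integrable, although the shift produces no likelihood ratios other than $1/2$, $1$ and $2$.

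The total variation distance for this shift is the mass of the strip $|t|<1/2$, which is $5/17$. The tradeoff function is thus
\[
f(\alpha)=\max\Bigl\{1-2\alpha,\ \tfrac{12}{17}-\alpha,\ \tfrac{1-\alpha}{2}\Bigr\}.
\]
Proposition~\ref{prop:stairs} below shows that $g$ is a CND for $f$ under the $\ell_1$ norm. The reason is that a shift in the $\ell_1$ ball with vertical part $w$ must give up $|w|$ horizontally, and this more than pays for the slope of the steps.

In the Euclidean ball the same shift gives up only about $w^2/2$. No vertical stretching makes this sufficient. In fact, Theorem~\ref{thm:norm} implies that this $f$ has no Euclidean CND at all.

\section{The model and privacy profiles}\label{sec:model}

Fix $d\ge2$ and a norm $\|\cdot\|$ on $\R^d$ with closed unit ball $B$. We write $|\cdot|$ for Euclidean length. For random vectors $X$ and $Y$, let $T(X,Y)(\alpha)$ be the least type II error of a test of $X$ against $Y$ with type I error at most $\alpha$. A \emph{tradeoff function} is a convex, continuous, nonincreasing $f:[0,1]\to[0,1]$ with $f(\alpha)\le1-\alpha$. It is \emph{symmetric} if it is unchanged when the two hypotheses are exchanged, and \emph{nontrivial} if it differs from $1-\alpha$. Throughout, $f$ is symmetric and nontrivial.

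The tradeoff function of $(\eps,\delta)$-differential privacy is
\[
f_{\eps,\delta}(\alpha)=\max\{0,\ 1-\delta-e^\eps\alpha,\ e^{-\eps}(1-\delta-\alpha)\}.
\]
We call $f$ \emph{pure} if $f=f_{\eps,0}$ for some $\eps>0$.

\subsection{Canonical noise}

\begin{definition}[\citealp{AD}]\label{def:cnd}
A random vector $N$ in $\R^d$ with density $g$ is a \emph{canonical noise distribution} for $f$ under $\|\cdot\|$ if:
\begin{enumerate}[(1)]
\item $T(N,N+v)\ge f$ for every $v\in B$;
\item $T(N,N+v^*)=f$ for some $v^*\in B$;
\item for every $v^*$ as in (2) and every $x\in\R^d$, the ratio $g(x+(t-1)v^*)/g(x+tv^*)$ is nondecreasing in $t\in\R$;
\item $g(x)=g(-x)$ for every $x$.
\end{enumerate}
\end{definition}

A vector as in (2) is called \emph{tight}. In (3), a positive number divided by zero is $\infty$, and points at which both densities vanish are ignored.\footnote{This convention is also needed for the uniform CNDs of \citet{AD}. They parametrize tradeoff functions by $1-\alpha$, which has no effect on the definition.} The definition is invariant under an invertible linear map applied to both $N$ and $B$.

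\subsection{A profile criterion for canonical noise}

For an even density $g$ and $\lambda\ge1$, put
\[
H(\lambda,v)=\int\bigl(g(x)-\lambda g(x+v)\bigr)_+\,dx,
\qquad
H_f(\lambda)=\max_\alpha\{1-f(\alpha)-\lambda\alpha\}.
\]
The tradeoff function $T(N,N+v)$ is symmetric, and $H(\cdot,v)$ is its profile. By convex duality \citep[Section~2]{DRS}, $T(N,N+v)\ge f$ if and only if $H(\lambda,v)\le H_f(\lambda)$ for all $\lambda\ge1$. The two tradeoff functions are equal if and only if the two profiles are equal.

We describe $f$ by its slopes. Let $c$ be the fixed point of $f$, and set
\[
\delta=1-f(0),\qquad \tau=1-2c>0,\qquad P=1-\delta-c .
\]
By symmetry, $f$ is a decreasing involution of $[0,1-\delta]$. Its slope is at most $-1$ to the left of $c$ and lies in $[-1,0)$ on $(c,1-\delta)$. Hence
\[
m(p)=-\log\bigl(-f'_+(c+p)\bigr),\qquad 0\le p<P,
\]
is finite, nonnegative, nondecreasing and right-continuous. Symmetry also gives $H_f(\lambda)=\max_\alpha\{1-\alpha-\lambda f(\alpha)\}$. Integrating the slope, we obtain
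\begin{equation}\label{eq:m}
\int_0^P e^{-m}=c,\qquad
H_f(\lambda)=\delta+\int_0^P(1-\lambda e^{-m})_+,\qquad
\tau=\delta+\int_0^P(1-e^{-m}).
\end{equation}
In particular, $f$ is pure exactly when $\delta=0$ and $m$ is constant. The \emph{loss measure} $\Lambda$ of $f$ is the image of Lebesgue measure on $(0,P)$ under $m$.

Write points of $\R^d$ as $(t,u)\in\R\times\R^{d-1}$ and shifts as $(s,w)$, and let $e_1=(1,0)$. All our densities satisfy $g(t,u)=g(-t,u)=g(t,-u)$ and
\begin{equation}\label{eq:L}
g(y+\half,u)=g(y-\half,u)\,e^{-L(y,u)}\qquad(y>0)
\end{equation}
for a measurable function $L$ with values in $[0,\infty]$. Let $\nu$ be the measure $g(y-\half,u)\,dy\,du$ on $(0,\infty)\times\R^{d-1}$. We call $\{|t|<\half\}$ the \emph{slab}.

\begin{proposition}\label{prop:criterion}
Let $g\ge0$ be a measurable function of this form.
\begin{enumerate}[(a)]
\item \emph{Calibration.} Suppose that $g$ has mass $\tau$ on the slab, and that $L$ maps the restriction of $\nu$ to $\{L<\infty\}$ onto $\Lambda$. Then $g$ is a probability density and $H(\cdot,e_1)=H_f$.
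\item \emph{Verification.} Suppose that $g$ is a probability density with $H(\cdot,e_1)=H_f$, that each $L(\cdot,u)$ is nondecreasing, and that $e_1\in B\subseteq\{|s|<1\}\cup\{\pm e_1\}$. If, for every $(s,w)\in B$ with $0\le s<1$, we have $H(\cdot,(s,w))\le H_f$ with strict inequality at $\lambda=1$, then $g$ is a CND for $f$.
\end{enumerate}
\end{proposition}

Part (a) involves only the shift $e_1$, and it does not matter how the lines parallel to $e_1$ are arranged. Part (b) compares neighboring lines. This is where the norm enters.

\section{Staircases and loops}\label{sec:loops}

\subsection{Moving a threshold}

For $z\in\R$, define the \emph{staircase} $n_z$ and its \emph{threshold} $\theta(z)$ by
\[
n_z(t)=\#\{j\in\Z_{\ge0}: z+j+\half<|t|\},\qquad
\theta(z)=\min_{j\in\Z_{\ge0}}|z+j| .
\]
For $y>0$, the increment $n_z(y+\half)-n_z(y-\half)$ counts the points $z+j$ in $[-y,y)$ if $y\le\half$, and in $[y-1,y)$ if $y\ge\half$. It is always $0$ or $1$, and
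\begin{equation}\label{eq:increment}
n_z(y+\half)-n_z(y-\half)=\mathbf 1\{y>\theta(z)\}\qquad(y>0,\ y\ne\theta(z)).
\end{equation}
Thus a factor $e^{-\Delta n_z(t)}$ in the density creates a jump of size $\Delta$ in $L$ at the threshold.

For $z\ge0$ the threshold is $z$ itself. For $z\le0$ we have
\[
\theta(z-1)=\theta(z)\qquad\text{and}\qquad n_{z-1}=n_z+1 .
\]
A decrease of $z$ by one in this range is a \emph{loop}. It restores the likelihood ratios and multiplies the density by $e^{-\Delta}$.

\subsection{Vertices and sums of staircases}

\begin{definition}
A point $v$ with $\|v\|=1$ is a \emph{vertex} of $B$ if the linear functionals that attain their maximum over $B$ at $v$ span the dual of $\R^d$.
\end{definition}

The corners of a polytope are vertices. The $\ell_p$ balls with $1<p<\infty$ have none. If $B$ has a vertex, then suitable coordinates place $B$ inside an arbitrarily thin double cone with tips $\pm e_1\in B$ (Lemma~\ref{lem:coordinates}). The next result shows that thresholds can then move at bounded speed without harming privacy.

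\begin{proposition}\label{prop:stairs}
Let $\mu$ be a measure on an index space, and let $(z_\sigma)$ be a measurable family of even, $M$-Lipschitz functions on $\R^{d-1}$, where $M>0$. Suppose that
\[
\psi(t,u)=\int n_{z_\sigma(u)}(t)\,\mu(d\sigma)
\]
is finite everywhere and that $N$ has a density $g=Ae^{-\psi}$. If
\[
e_1\in B\subseteq\{(s,w):8M|w|\le1-|s|\},
\]
then $N$ is a CND for $T(N,N+e_1)$.
\end{proposition}

\section{Tradeoff functions with canonical noise}\label{sec:f}

We can now answer the existence question.

\begin{theorem}\label{thm:f}
Let $d\ge2$, and let $f$ be a nontrivial symmetric tradeoff function. The following are equivalent:
\begin{enumerate}[(i)]
\item $f$ has a CND under some norm on $\R^d$;
\item $f$ has a CND under every norm on $\R^d$ whose unit ball has a vertex;
\item $f$ is not pure.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(iii) is due to \citet{AD}. The new implication is (iii)$\Rightarrow$(ii). It assumes no divisibility, decomposability or smoothness of $f$. The loss measure may be atomic or singular, and it may have gaps or arbitrarily thin tails.

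In the main case, $\delta=0$, the construction has two regions. A wide central cylinder carries most of the mass of the slab. Outside the cylinder, a group of staircases performs repeated loops and makes the density decay. The values of $m$ are assigned in increasing order to a family of surfaces that sweeps through both regions, which reproduces the loss measure exactly. The sweep pauses in the outer region while it continues in the cylinder. Since $m$ is not constant, the pause leaves a jump in $L$ across one surface in the outer region, and this jump supplies the looping staircases.

\section{Universal norms}\label{sec:norm}

Call a norm \emph{universal} if every nontrivial symmetric tradeoff function that is not pure has a CND under it. By Theorem~\ref{thm:f}, no norm can do more. Universality is decided by any one of the functions
\begin{equation}\label{eq:three}
f=\max\{f_{\eps,0},\,f_{0,\tau}\},\qquad \eps>0,\quad 0<\tau<\tanh(\eps/2).
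\end{equation}
These are the tradeoff functions for which $\delta=0$ and $m$ takes exactly the values $0$ and $\eps$. The choice $\tau=\tanh(\eps/4)$ gives the composition $f_{\eps/2,0}\otimes f_{\eps/2,0}$ of two pure guarantees. The example of Section~\ref{sec:example} has $\eps=\log2$ and $\tau=5/17$.

\begin{theorem}\label{thm:norm}
For a norm on $\R^d$, $d\ge2$, the following are equivalent:
\begin{enumerate}[(i)]
\item the norm is universal;
\item some function of the form \eqref{eq:three} has a CND under the norm;
\item the unit ball has a vertex.
\end{enumerate}
Moreover, every tight vector of a CND for \eqref{eq:three} is a vertex.
\end{theorem}

The obstruction applies to all densities, with no regularity assumption. A CND for \eqref{eq:three} consists, along each orbit of a tight shift, of a flat top and two geometric tails. If the tight vector is not a vertex, then $B$ has a tangent line there, and the tails are forced to be invariant along that line. Only the height of the top can vary. Such variation increases the total variation distance to first order, while returning from the tangent line to $B$ saves less than first order.

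\section{Benchmark cases}\label{sec:bench}

Theorem~\ref{thm:norm} shows that the Euclidean norm is not universal. The failure does not affect approximate or Laplace differential privacy. The Laplace tradeoff function with parameter $\eps>0$ is $T(Z,Z+1)$, where $Z$ has density $\frac\eps2e^{-\eps|t|}$.

\begin{theorem}\label{thm:all}
Let $d\ge2$. A symmetric tradeoff function $f$ has a CND under every norm on $\R^d$ in each of the following cases:
\begin{enumerate}[(a)]
\item $f(0)<1$;
\item $f$ is a Laplace tradeoff function.
\end{enumerate}
\end{theorem}

In (a), the noise is supported on a finite stack of cylinders with different radii. A small transverse shift keeps each cross-section inside the next larger one, so most of the overlap is unaffected. In (b), the continuous part of the loss measure allows the density to decay at a cost that is quadratic in the transverse shift.

The rows of the following table for pure and Gaussian differential privacy are results of \citet{AD}. The others follow from Theorems~\ref{thm:norm} and~\ref{thm:all}.

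\begin{corollary}[Standard guarantees]\label{cor:table}
Let $d\ge2$ and $\eps>0$. The norms on $\R^d$ that admit a CND are as follows.
\begin{center}\upshape
\begin{tabular}{l|l}
Guarantee & Norms\\ \hline
Pure, $f_{\eps,0}$ & none\\
Two pure releases, $f_{\eps,0}\otimes f_{\eps,0}$ & exactly those whose unit ball has a vertex\\
Approximate, $f_{\eps,\delta}$ with $\delta>0$ & all\\
Laplace & all\\
Gaussian & all
\end{tabular}
\end{center}
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

Passing from scalars to vectors removes exactly one family of guarantees from the reach of canonical noise, namely pure differential privacy. All the others remain attainable in every dimension. The norms that serve all of them are those whose unit ball has a vertex, while approximate and Laplace differential privacy are attainable under every norm.

\medskip
\noindent\textbf{Open issues.}
We have not classified all pairs consisting of a tradeoff function and a norm. The remaining case is a unit ball without a vertex together with $f(0)=1$. Both outcomes occur there, by Theorems~\ref{thm:norm} and~\ref{thm:all}(b), and we do not know a general criterion. It also remains to determine how accurate a multivariate CND for a given $f$ can be.

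\appendix

\section{Proofs and supplementary results}\label{app}

We begin with the profile criterion and two elementary lemmas, and then prove Proposition~\ref{prop:stairs} and the three theorems. The proof of Theorem~\ref{thm:f} uses Theorem~\ref{thm:all}(a), whose proof depends only on Sections~\ref{app:criterion} and~\ref{app:shifts}. For fixed $\lambda\ge1$ we write $\Phi(a,b)=(a-\lambda b)_+$.

\subsection{The profile criterion and the choice of coordinates}\label{app:criterion}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
(a) By \eqref{eq:m} and \eqref{eq:L}, the mass of $g$ on $\{t>\half\}$ is $\int e^{-L}d\nu=c$. The total mass is therefore $\tau+2c=1$. The total mass of $\nu$ is $\tau+c=P+\delta$, so $\nu\{L=\infty\}=\delta$. For $t<-\half$, evenness and $L\ge0$ give $g(t,u)\le g(t+1,u)$. Hence
\[
H(\lambda,e_1)=\int(1-\lambda e^{-L})_+\,d\nu=\delta+\int_0^P(1-\lambda e^{-m})_+=H_f(\lambda).
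\]

(b) Since $H(\lambda,-v)=H(\lambda,v)$, conditions (1), (2) and (4) of Definition~\ref{def:cnd} hold, and the only tight vectors are $\pm e_1$. Where it is defined, the ratio $g(t-1,u)/g(t,u)$ equals $e^{-L(1/2-t,u)}$ for $t<\half$, equals $1$ at $t=\half$, and equals $e^{L(t-1/2,u)}$ for $t>\half$. This proves (3) for $e_1$. Evenness gives (3) for $-e_1$.
\end{proof}

\begin{lemma}[Coordinates]\label{lem:coordinates}
Let $\eta>0$.
\begin{enumerate}[(a)]
\item There are linear coordinates in which $e_1\in B\subseteq\{|w|^2\le\eta^2(1-s^2)\}$.
\item If $B$ has a vertex, there are linear coordinates in which $e_1\in B\subseteq\{|w|\le\eta(1-|s|)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a point of $B$ of greatest Euclidean length, and move it to $e_1$ by a rotation and a dilation. Then $B$ lies in the Euclidean unit ball. Now multiply the coordinate $w$ by $\eta$.

(b) The functionals maximized at a vertex $v$ form a convex cone with nonempty interior. Choose an interior functional, scaled to equal $1$ at $v$, as the coordinate $s$. Choose the other coordinates to vanish at $v$. There is $\rho>0$ such that, whenever $|a|\le\rho$, the functional $s+\langle a,w\rangle$ is also maximized at $v=e_1$. Thus $s+\rho|w|\le1$ on $B$. Since $B=-B$, we get $\rho|w|\le1-|s|$. Now rescale $w$.
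\end{proof}

\subsection{Shifts of unimodal functions}\label{app:shifts}

\begin{lemma}[Shifts on a line]\label{lem:shift}
Let $k:\R\to[0,\infty)$ be integrable, even, and nonincreasing in $|t|$. For $s\ge0$, put $h(s)=\int\Phi(k(t),k(t+s))\,dt$.
\begin{enumerate}[(a)]
\item The function $h$ is nondecreasing. If $\lambda=1$, then $h(s)=\int_{-s/2}^{s/2}k$.
\item $2\int_0^\infty\Phi(k(t),k(t+s))\,dt\le h(3s)$.
\item If $k$ is constant on $(-\half,\half)$, then $h(s)\le s\,h(1)$ for $0\le s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The integrand vanishes for $t\le-s/2$. For $t>-s/2$ we have $t+s\ge|t|$, so increasing $s$ can only increase the integrand. If $\lambda=1$, then $h(s)=\int_{-s/2}^\infty(k(t)-k(t+s))\,dt$, which gives the formula.

(b) If $a\ge b\ge b'\ge0$, then $\Phi(a,b')\ge\Phi(a,b)+\Phi(b,b')$. Put $\phi(t)=\Phi(k(t),k(t+s))$. The integrand of $h(3s)$ is thus at least $\phi(t)+\phi(t+s)$ for $t\ge0$. For $-s\le t\le0$ it is at least $\phi(|t|)$, because $t+3s\ge|t|+s$. Integrating gives $h(3s)\ge\int_0^\infty\phi+\int_s^\infty\phi+\int_0^s\phi$.

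(c) Replace $k$ by the value $k(0)$ on $(-\infty,-\half]$, and call the result $\tilde k$. This function is nonincreasing on $\R$. For $0\le s\le1$ the replacement does not change $h(s)$, since both integrands vanish for $t<-\half$. If $a\ge a'$ and $b\ge b'$, convexity of the positive part gives
\[
\Phi(a,b')+\Phi(a',b)\ge\Phi(a,b)+\Phi(a',b').
\]
Let $r\ge0$ and $s\pm r\in[0,1]$. Apply this inequality with $a=\tilde k(t-r)$, $a'=\tilde k(t)$, $b=\tilde k(t+s-r)$ and $b'=\tilde k(t+s)$, and integrate. We obtain $h(s+r)+h(s-r)\ge2h(s)$. Translation is continuous in $L^1$, so $h$ is continuous and hence convex on $[0,1]$. Finally, $h(0)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stairs}}

\begin{proof}
The density $g$ is positive, even in each of $t$ and $u$, and nonincreasing in $|t|$. By \eqref{eq:increment}, each $L(\cdot,u)$ is nonnegative and nondecreasing. The definition of a staircase gives $n_{z'}(t)\le n_z(|t|+|z-z'|)$, and therefore
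\[
g(t,u+w)\ge g(|t|+M|w|,\,u).
\]
Let $(s,w)\in B$ with $0\le s<1$, and put $r=M|w|\le(1-s)/8$. Then
\begin{equation}\label{eq:compare}
H(\lambda,(s,w))\le\iint\Phi\bigl(g(t,u),\,g(|t+s|+r,u)\bigr)\,dt\,du .
\end{equation}

Suppose that $r\le s$. If $t+s<0$, then $|t+s|+r\le|t|$ and the integrand vanishes. Otherwise it is the integrand of $H(\lambda,(s+r,0))$. Here $s+r<1$.

Suppose instead that $r>s$, so that $s+r<1/4$. Since $|t+s|+r\le|t|+s+r$, Lemma~\ref{lem:shift}(b) bounds the right side of \eqref{eq:compare} by $H(\lambda,(3s+3r,0))$.

In both cases, $H(\cdot,(s,w))\le H(\cdot,(s',0))$ for some $s'\in[0,1)$. By Lemma~\ref{lem:shift}(a), this is at most $H(\cdot,e_1)$. The inequality is strict at $\lambda=1$ because $g>0$. Proposition~\ref{prop:criterion}(b) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:f}}

\begin{proof}
The $\ell_1$ ball has a vertex, so (ii) implies (i). \citet[Section~4]{AD} prove that, for $\eps>0$ and $d\ge2$, the function $f_{\eps,0}$ has no CND under any norm on $\R^d$. Thus (i) implies (iii).

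Assume (iii). If $\delta>0$, then (ii) follows from Theorem~\ref{thm:all}(a). We may therefore assume that $\delta=0$ and that $m$ is not constant. Choose $0<p_-<p_+<P$ such that
\[
\Delta=m(p_+)-m(p_-)>0 .
\]

\medskip\noindent\textbf{Step 1: the density on the slab.}
For $R\ge1$, define the $1$-Lipschitz functions
\[
\rho(u)=(|u|-R)_+,\qquad \beta(u)=\theta(-\rho(u)),\qquad \omega(u)=\min\{1,(R-|u|)_+\}.
\]
We have $0\le\beta\le\half$. The functions $\rho$ and $\beta$ vanish for $|u|\le R$, and $\omega$ vanishes for $|u|\ge R$. For $|t|\le\half$, put
\[
\gamma(t,u)=A\exp\bigl(-\Delta\,n_{-\rho(u)}(t)\bigr).
\]
This equals $A$ for $|u|\le R$, and it is at most $Ae^{-\Delta(\rho(u)-1/2)}$ everywhere. Its mass over $|u|\le R$ is a constant times $AR^{d-1}$, and its mass $\zeta$ over $|u|\ge R$ is $O(AR^{d-2})$. We can therefore choose $R$ and $A$ so that the total mass is $\tau$ and
\begin{equation}\label{eq:zeta}
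\zeta<\min\Bigl\{p_-,\ \int_{p_+}^P(1-e^{-m})\Bigr\}.
\end{equation}

\medskip\noindent\textbf{Step 2: the sweep.}
Fix a parameter $S\in(1,\infty]$. For $\sigma\ge0$, let
\begin{align*}
b_\sigma(u)&=\min\{\sigma,1\}\,\beta(u)+(\min\{\sigma,S\}-1)_+\,\omega(u)+(\sigma-S)_+,\\
E_\sigma&=\{(y,u):0<y\le b_\sigma(u)\}.
\end{align*}
As a function of $\sigma$, $b_\sigma(u)$ starts at $0$ and is nondecreasing and $1$-Lipschitz. On $E=\bigcup_\sigma E_\sigma$, let $\Xi(y,u)$ be the least $\sigma$ with $(y,u)\in E_\sigma$. The level set $\{\Xi=\sigma\}$ lies in the graph of $b_\sigma$, so it is null.

Provisionally set $m=0$ on $[P,\infty)$. Starting from $\tilde g=\gamma$ for $|t|\le\half$, define $q$, and define $L$ and $\tilde g(y+\half,u)$ for $(y,u)\in E$, by
\begin{equation}\label{eq:recursion}
\begin{gathered}
q(\sigma)=\int_{E_\sigma}\tilde g(y-\half,u)\,dy\,du,\qquad L(y,u)=m\bigl(q(\Xi(y,u))\bigr),\\
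\tilde g(y+\half,u)=\tilde g(y-\half,u)\,e^{-L(y,u)}.
\end{gathered}
\end{equation}
This is a recursion over the sets $E_0=\emptyset,E_1,E_2,\dots$. Indeed, if $(y,u)\in E_{j+1}$, then either $y\le1$ or $(y-1,u)\in E_j$. In both cases $\tilde g(y-\half,u)$ is known after stage $j$. This determines $q$ on $[0,j+1]$, and then $L$ and $\tilde g(y+\half,u)$ on $E_{j+1}$. It also shows that $q(j+1)\le\tau+q(j)<\infty$.

Let $\nu=\tilde g(y-\half,u)\,dy\,du$ on $E$. The function $q$ is the distribution function of $\Xi$ under $\nu$, and it is continuous because the level sets are null. Hence
\begin{equation}\label{eq:uniform}
q\circ\Xi\ \text{ maps }\ \nu|_{E_\sigma}\ \text{ to Lebesgue measure on }(0,q(\sigma)).
\end{equation}

\medskip\noindent\textbf{Step 3: the sweep uses the loss measure exactly.}
Put
\[
F(\sigma,u)=\int_{b_\sigma(u)-1/2}^{b_\sigma(u)+1/2}\tilde g(t,u)\,dt,\qquad F(\sigma)=\int F(\sigma,u)\,du .
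\]
By \eqref{eq:recursion},
\begin{equation}\label{eq:lineflux}
F(\sigma,u)=\int_{-1/2}^{1/2}\gamma(t,u)\,dt-\int_0^{b_\sigma(u)}\tilde g(y-\half,u)\bigl(1-e^{-L(y,u)}\bigr)\,dy .
\end{equation}
Integrating and using \eqref{eq:uniform} gives $F(\sigma)=\tau-\int_0^{q(\sigma)}(1-e^{-m})$. Since $\tilde g>0$, we have $F(\sigma)>0$. By \eqref{eq:m}, $q$ never takes the value $P$. It follows from continuity that $q<P$, so the provisional values of $m$ are never used, and
\begin{equation}\label{eq:flux}
F(\sigma)=\int_{q(\sigma)}^P(1-e^{-m}).
\end{equation}
In particular, $\nu(E)\le P$. Thus, for almost every $u$ with $b_\sigma(u)\to\infty$, the function $\tilde g(\cdot,u)$ is integrable and $F(\sigma,u)\to0$. By \eqref{eq:lineflux}, $F(\sigma,u)$ is bounded by the integrable function $F(0,u)$.

First take $S=\infty$. Then $b_\sigma(u)\to\infty$ for $|u|<R$, and dominated convergence gives $\limsup_{\sigma\to\infty} F(\sigma)\le\zeta$. By \eqref{eq:zeta} and \eqref{eq:flux}, $q(\sigma)>p_+$ for some finite $\sigma>1$. From now on let $S$ be such a value. This does not change the construction on $E_S$. Since $E_1\subseteq\{y\le\half,\ |u|\ge R\}$, we have
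\begin{equation}\label{eq:pause}
q(1)\le\zeta<p_-,\qquad q(S)>p_+ .
\end{equation}
With $S$ finite, $b_\sigma(u)\to\infty$ for every $u$. Hence $E=(0,\infty)\times\R^{d-1}$ and $F(\sigma)\to0$. As $m>0$ on $[p_+,P)$, equation \eqref{eq:flux} gives $q(\sigma)\to P$. By \eqref{eq:uniform}, $L$ maps $\nu$ to $\Lambda$. Extend $\tilde g$ evenly in $t$; it is already even in $u$. By Proposition~\ref{prop:criterion}(a), $\tilde g$ is a probability density with $H(\cdot,e_1)=H_f$.

\medskip\noindent\textbf{Step 4: the density is built from staircases.}
The function $m\circ q$ is finite, nonnegative, nondecreasing and right-continuous. Let $\mu$ be the measure on $[0,\infty)$ with $\mu([0,\sigma])=m(q(\sigma))$. By \eqref{eq:pause}, $\mu((1,S])\ge\Delta$. Write $\mu=\mu_1+\mu_2$ with nonnegative measures, where $\mu_1$ is carried by $(1,S]$ and has mass $\Delta$. For $\sigma\in(1,S]$, put
\[
z_\sigma(u)=(\sigma-1)\,\omega(u)-\rho(u).
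\]
Considering $|u|\le R$ and $|u|\ge R$ separately, we see that $\theta(z_\sigma(u))=b_\sigma(u)$. Define
\[
\psi(t,u)=\int n_{z_\sigma(u)}(t)\,\mu_1(d\sigma)+\int n_{b_\sigma(u)}(t)\,\mu_2(d\sigma),\qquad g=Ae^{-\psi}.
\]
The function $\psi$ is finite, because $n_{b_\sigma(u)}(t)=0$ for $\sigma\ge S+|t|$.

We claim that $g=\tilde g$ almost everywhere. If $|t|\le\half$ and $z\ge0$, then $n_z(t)=0$. Hence $\psi(t,u)=\Delta\,n_{-\rho(u)}(t)$ for $|t|\le\half$, that is, $g=\gamma$ there. Next, \eqref{eq:increment} and Fubini's theorem give, for almost every $(y,u)$ with $y>0$,
\[
\psi(y+\half,u)-\psi(y-\half,u)=\mu\{\sigma:b_\sigma(u)<y\}=\mu\bigl([0,\Xi(y,u))\bigr)=L(y,u).
\]
The last equality holds almost everywhere because $\mu$ has countably many atoms and the level sets of $\Xi$ are null. So $g$ and $\tilde g$ satisfy the same recursion with the same initial values, and the claim follows.

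All the functions $z_\sigma$ and $b_\sigma$ are even and $S$-Lipschitz in $u$, and the construction has not involved the norm. Given a unit ball with a vertex, choose coordinates by Lemma~\ref{lem:coordinates}(b) with $\eta=1/(8S)$. Apply Proposition~\ref{prop:stairs}, with the disjoint union of the two index spaces. It shows that $g$ is a CND for $f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:norm}}

\begin{proof}
Theorem~\ref{thm:f} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is immediate. It remains to prove the last assertion, which gives (ii)$\Rightarrow$(iii). Let $g$ be a CND for a function \eqref{eq:three}, and suppose that a tight vector $v^*$ is not a vertex. Note that $v^*\ne0$. Relations between translates below hold almost everywhere for each fixed translation.

\medskip\noindent\textbf{Step 1: a tangent line.}
There is $w\in\R^d\setminus\{0\}$ such that, for every real $k$,
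\begin{equation}\label{eq:tangent}
v^*+\frac{kw-v^*}{n}\in B\quad\text{for all large }n .
\end{equation}
If $\|v^*\|<1$, any $w$ will do. Otherwise, choose $w\neq0$ annihilated by all functionals maximized at $v^*$. The one-sided derivative of the norm at $v^*$ in the direction $kw-v^*$ is the maximum of $\varphi(kw-v^*)$ over such functionals $\varphi$ with $\varphi(v^*)=1$. It equals $-1$, which gives \eqref{eq:tangent}.

\medskip\noindent\textbf{Step 2: a flat top and two tails.}
Since $H_f(e^\eps)=0$, we have $g(x)\le e^\eps g(x+v)$ for each $v\in B$. The set $\{g>0\}$ is therefore invariant, up to null sets, under every translation, and so it has full measure. Put $\psi=-\eps^{-1}\log g$. Then
\begin{equation}\label{eq:lip}
|\psi(x+v)-\psi(x)|\le1\qquad(v\in B).
\end{equation}
Let $D(x)=\psi(x+v^*)-\psi(x)$. The function $H_f(\lambda)=\int g\,(1-\lambda e^{-\eps D})_+$ is affine on $[1,e^\eps]$. Each integrand is convex in $\lambda$, with a kink at $e^{\eps D(x)}$. Hence $D\notin(0,1)$ almost everywhere. As $D(-x-v^*)=-D(x)$, we conclude that $D\in\{-1,0,1\}$ almost everywhere.

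By condition (3) of Definition~\ref{def:cnd}, $D$ is nondecreasing in the direction $v^*$. Also, $\sum_{j\in\Z}g(x+jv^*)<\infty$ for almost every $x$. Thus $D(x+jv^*)$ equals $1$ for all large $j$ and equals $-1$ for all large $-j$. The functions
\[
h_\pm(x)=\lim_{j\to\infty}\bigl(\psi(x\pm jv^*)-j\bigr),\qquad \kappa(x)=\min_{j\in\Z}\psi(x+jv^*)
\]
are therefore finite. The sequence $\psi(x+jv^*)$ is convex with slopes in $\{-1,0,1\}$, so
\begin{equation}\label{eq:max}
\psi=\max\{h_+,h_-,\kappa\},\qquad h_\pm(x+v^*)=h_\pm(x)\pm1,\qquad \kappa(x+v^*)=\kappa(x).
\end{equation}

\medskip\noindent\textbf{Step 3: the tails are invariant along the tangent line.}
The functions $h_\pm$ inherit \eqref{eq:lip}. With \eqref{eq:max}, this gives
\begin{equation}\label{eq:mono}
h_+(x+v-v^*)\le h_+(x),\qquad h_-(x+v-v^*)\ge h_-(x)\qquad(v\in B).
\end{equation}
Let $w'$ be a real multiple of $w$, let $k$ be a positive integer, and let $n$ be a large multiple of $k$. Apply \eqref{eq:mono} $n/k$ times with $v=v^*+(kw'-v^*)/n$. We obtain $h_+(x+w'-v^*/k)\le h_+(x)$. Translation is continuous for local convergence in measure, so letting $k\to\infty$ gives $h_+(x+w')\le h_+(x)$. The same holds for $-w'$. Thus $h_+$ is invariant under $w'$, and likewise so is $h_-$.

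By \eqref{eq:max}, we can write $g=\min\{g_0,g_1\}$, where $g_0$ is invariant under all multiples of $w$ and $g_1$ is invariant under $v^*$. Put $G(x)=\min\{g(x),g(x+v^*)\}$. Then
\[
\min\{g(x),\,g(x+v^*+w')\}=\min\{G(x),\,G(x+w')\},
\]
since both sides are the minimum of $g_0(x)$, $g_0(x+v^*)$, $g_1(x)$ and $g_1(x+w')$. Integrating yields
\begin{equation}\label{eq:cost}
H(1,v^*+w')=H(1,v^*)+\half\,\|G(\cdot+w')-G\|_{L^1}.
\end{equation}

\medskip\noindent\textbf{Step 4: shortening the shift saves little.}
Taking $v$ parallel to $v^*$ in \eqref{eq:mono} shows that $h_+$ is nondecreasing in the direction $v^*$. So is
\[
h_+(x)-\psi(x)=\sum_{j\ge0}\bigl(D(x+jv^*)-1\bigr).
\]
The difference of these two functions is $\psi$. Their sum $U=2h_+-\psi$ satisfies $U(x+v^*)-U(x)\le3$. With $x_j=x+jv^*/n$, it follows that $\sum_{j=0}^{n-1}|\psi(x_{j+1})-\psi(x_j)|\le3$. By \eqref{eq:lip}, $g(x_j)\le e^\eps g(x)$ for $0\le j\le n$. The mean value theorem now gives
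\begin{equation}\label{eq:saving}
n\,\|g(\cdot+v^*/n)-g\|_{L^1}=\int\sum_{j=0}^{n-1}|g(x_{j+1})-g(x_j)|\,dx\le C,\qquad C=3\eps e^\eps .
\end{equation}

\medskip\noindent\textbf{Step 5: the contradiction.}
Let $k$ be a positive integer and $n$ a large multiple of $k$. By \eqref{eq:saving}, \eqref{eq:tangent} and the tightness of $v^*$,
\[
H\Bigl(1,v^*+\frac{kw}{n}\Bigr)\le H\Bigl(1,v^*+\frac{kw-v^*}{n}\Bigr)+\frac Cn\le H(1,v^*)+\frac Cn .
\]
By \eqref{eq:cost}, $\|G(\cdot+kw/n)-G\|_{L^1}\le2C/n$. Adding $n/k$ such steps gives $\|G(\cdot+w)-G\|_{L^1}\le2C/k$. Since $k$ is arbitrary, $G$ is invariant under $w$. This is impossible, because $G$ is integrable and positive almost everywhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}(a)}

\begin{proof}
Here $\delta>0$.

\medskip\noindent\textbf{Step 1: dividing the loss measure.}
Set $p_0=0$ and $W_0=\tau$. As long as $p_j<P$, define
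\[
p_{j+1}=\min\{P,\ p_j+W_j-2^{-j-2}\delta\},\qquad W_{j+1}=\int_{p_j}^{p_{j+1}}e^{-m}.
\]
By \eqref{eq:m} and induction, whenever $p_j<P$,
\[
W_j=\bigl(\half+2^{-j-1}\bigr)\delta+\int_{p_j}^P(1-e^{-m}).
\]
Every step that does not reach $P$ thus has length at least $\delta/2$. So $p_J=P$ for a first index $J\ge0$, and $0<p_{j+1}-p_j<W_j$ for $j<J$. Define $V_0=1$ and $V_{j+1}=V_j(p_{j+1}-p_j)/W_j$. Then $V_0>V_1>\dots>V_J>0$.

\medskip\noindent\textbf{Step 2: the density.}
Let $I_j=[j-\half,j+\half)$, and put $k=\tau$ on $I_0$. Successively for $j<J$ and $t\in I_j$, define
\[
q(t)=p_j+V_{j+1}\int_{j-1/2}^tk,\qquad k(t+1)=k(t)\,e^{-m(q(t))}.
\]
By induction, $V_j\int_{I_j}k=W_j$ and $q$ maps $I_j$ increasingly onto $[p_j,p_{j+1})$. The function $k$ is nonincreasing. Indeed, this is clear on $I_0\cup I_1$, and the recursion carries it from $I_{j-1}\cup I_j$ to $I_j\cup I_{j+1}$.

For $R>0$, let $D_j\subset\R^{d-1}$ be the centered Euclidean ball of volume $RV_j$. Set
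\[
g(t,u)=R^{-1}k(|t|)\,\mathbf 1_{D_j}(u)\quad\text{if }|t|\in I_j,\ j\le J,
\]
and $g=0$ elsewhere. The slab has mass $\tau$. Equation \eqref{eq:L} holds with $L(y,u)=m(q(y-\half))$ if $y-\half\in I_j$, $j<J$ and $u\in D_{j+1}$, and with $L=\infty$ otherwise. Each $L(\cdot,u)$ is nondecreasing. On $\{L<\infty\}$, integrating $\nu$ over $u$ gives $V_{j+1}k(t)\,dt=dq(t)$, where $t=y-\half$. By Proposition~\ref{prop:criterion}(a), $g$ is a probability density and $H(\cdot,e_1)=H_f$.

\medskip\noindent\textbf{Step 3: the other shifts.}
Choose $R$ so large that the radii of consecutive balls differ by at least $1$, and that
\[
R^{-1}\vol\bigl(D_j\setminus(D_j-w)\bigr)\le\frac{\delta}{2\tau(2J+1)}\qquad(|w|\le1,\ j\le J).
\]
Let $0\le s<1$ and $|w|\le1$. We have
\[
1-H(\lambda,(s,w))=\int\min\{k(|t|),\,\lambda k(|t+s|)\}\;R^{-1}\vol\bigl(D_j\cap(D_{j'}-w)\bigr)\,dt,
\]
where $|t|\in I_j$, $|t+s|\in I_{j'}$, and the integral is over those $t$ for which $j,j'\le J$. If $j\ne j'$, one ball contains the other, so the volume does not depend on $w$. The set of $t$ with $j=j'$ has length $(2J+1)(1-s)$, and the minimum is at most $\tau$. Using Lemma~\ref{lem:shift}(c) on each line, and then $H_f\ge\delta$, we get
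\[
H(\lambda,(s,w))\le H(\lambda,(s,0))+(1-s)\frac\delta2\le sH_f(\lambda)+(1-s)\frac\delta2<H_f(\lambda).
\]
Lemma~\ref{lem:coordinates}(a) with $\eta=1$ and Proposition~\ref{prop:criterion}(b) complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}(b)}

\begin{proof}
We measure losses in units of $\eps$, writing $L=\eps l$. For the Laplace density, $l=\min\{2y,1\}$. Thus $\delta=0$, and the loss measure consists of an atom of mass $\half$ at $l=1$ together with the density
\[
\varphi(l)=\tfrac\eps4\,e^{-\eps(1-l)/2},\qquad 0<l<1 .
\]
In particular,
\begin{equation}\label{eq:laplace}
H_f(\lambda)\ge\half(1-\lambda e^{-\eps})_+,\qquad
Q:=\int_0^1e^{-\eps l}\varphi(l)\,dl=\frac{e^{-\eps/2}-e^{-\eps}}2<\frac{1-e^{-\eps}}2 .
\end{equation}

\medskip\noindent\textbf{Step 1: the density.}
Let
\[
\chi(x)=\frac{x_+}{2(1+x_+)},\qquad \xi(x)=\sum_{i\ge0}\chi(x-i).
\]
The function $\xi$ vanishes for $x\le0$ and satisfies $\xi(x)\ge(x-1)/4$. It is $1$-Lipschitz, because $\half\sum_{i\ge1}i^{-2}<1$.

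Let $R\ge1$, $A>0$ and $r=r(u)=|u|-R$. For $|t|\in[j-\half,j+\half)$ with $j\ge0$, put
\[
g(t,u)=g_j(u)=A\,e^{-\eps(j+D_j(u))}.
\]
Here $D_j(u)=\xi(r-j)$, with one exception: on the ball $|u|\le R$, the function $D_0$ is a radial function with values in $[0,1)$, to be chosen in Step 2. For $j<y<j+1$ we have $L(y,u)=\eps l_j(u)$, where $l_j=1+D_{j+1}-D_j$. Outside the ball, $l_j=1-\chi(r-j)\in(\half,1]$. Inside it, $l_0=1-D_0$ and $l_j=1$ for $j\ge1$. So each $L(\cdot,u)$ is positive and nondecreasing.

\medskip\noindent\textbf{Step 2: calibration.}
Put $a=A\vol\{|u|\le R\}$. Outside the ball,
\begin{equation}\label{eq:decay}
g_j(u)\le A\,e^{-\eps(3j+r-1)/4}.
\end{equation}
The $\nu$-mass of this region is therefore $O(AR^{d-2})=O(a/R)$. Its contribution to the law of $l$ on $\{l<1\}$ has a density. At $l=1-\chi(x)$, $x>0$, this density is a constant times
\[
A\,(1+x)^2\sum_{j\ge0}e^{-\eps(j+\xi(x))}(R+j+x)^{d-2},
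\]
which is $O(a/R)$ uniformly in $x$. Thus the outer region contributes a density $a\varphi_R$ on $(0,1)$ and an atom $a\pi_R$ at $1$. Both $\varphi_R$ and $\pi_R$ are independent of $a$ and are uniformly $O(1/R)$.

The measure $A\,du$ on the ball has mass $a$. We choose $D_0$ so that the law of $l_0$ under this measure has density $e^{\eps(1-l)}(\varphi(l)-a\varphi_R(l))$ on $(0,1)$, with the remaining mass at $1$. A radial choice exists provided that
\begin{equation}\label{eq:feasible}
a\varphi_R\le\varphi\qquad\text{and}\qquad a_1:=\int_0^1e^{\eps(1-l)}(\varphi-a\varphi_R)\,dl\le a .
\end{equation}
Since $g_0=Ae^{-\eps(1-l_0)}$ on the ball, the law of $l$ under $\nu$ then has density exactly $\varphi$ on $(0,1)$. Its atom at $1$ has mass
\[
(a-a_1)+a\sum_{j\ge1}e^{-\eps j}+a\pi_R=a\Bigl(\frac1{1-e^{-\eps}}+O(1/R)\Bigr)-e^\eps Q .
\]
This is an affine function of $a$. Choose $a$ to make it equal to $\half$. As $R\to\infty$, we have $a\to(1-e^{-\eps})(\half+e^\eps Q)$ and $a_1\to e^\eps Q$. By \eqref{eq:laplace}, the first limit exceeds the second. Since $\varphi$ is bounded away from zero, \eqref{eq:feasible} holds for large $R$. Fix such an $R$.

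Now $L$ is finite and maps $\nu$ to $\Lambda$. The slab has mass $\int(1-e^{-L})\,d\nu=\tau$. By Proposition~\ref{prop:criterion}(a), $g$ is a probability density and $H(\cdot,e_1)=H_f$. The constants below may depend on $g$, but not on $\lambda$ or $w$.

\medskip\noindent\textbf{Step 3: the shifts $(1,w)$.}
We claim that
\begin{equation}\label{eq:quadratic}
H(\lambda,(1,w))\le(1+C|w|^2)\,H_f(\lambda)\qquad(|w|\le\tfrac1{12}).
\end{equation}
The left side is the sum of the integrals $\int\Phi(X(u),Y(u+w))\,du$ over the pairs $(X,Y)=(g_j,g_{j+1})$ and $(X,Y)=(g_{j+1},g_j)$, $j\ge0$. Each integral is even in $w$. Writing $u'=u+w$, twice its excess over its value at $w=0$ is the integral of
\begin{equation}\label{eq:bracket}
\Phi(X(u),Y(u'))+\Phi(X(u'),Y(u))-\Phi(X(u),Y(u))-\Phi(X(u'),Y(u')).
\end{equation}
This expression vanishes if $g_{j+1}(u)=g_{j+1}(u')$. We may therefore assume that one of $r(u)$ and $r(u')$ exceeds $j+1$. Then both exceed $j+\half$, so both points are outside the ball, and $l_j(u)\in(\half,\frac56]$. The four values of $\eps^{-1}\log(g_j/g_{j+1})$, with numerator and denominator evaluated at $u$ or $u'$, lie within $|w|$ of $l_j(u)$.

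Expression \eqref{eq:bracket} also vanishes if the four numbers $X-\lambda Y$ have the same sign. This is always so for $(X,Y)=(g_{j+1},g_j)$. For $(X,Y)=(g_j,g_{j+1})$ it is so unless
\begin{equation}\label{eq:window}
\bigl|1-\chi(r-j)-\eps^{-1}\log\lambda\bigr|\le|w| .
\end{equation}
Condition \eqref{eq:window} forces $\log\lambda\le11\eps/12$. For larger $\lambda$ there is no excess, and \eqref{eq:quadratic} holds.

For the remaining $\lambda$, expression \eqref{eq:bracket} is at most $2|g_j(u)-g_j(u')|$, which is $O(|w|e^{-\eps r/4})$ by \eqref{eq:decay}. On a shell $i\le r\le i+1$, only indices $j\le i$ occur. There $\chi'(r-j)\ge\half(i+2)^{-2}$, so \eqref{eq:window} confines $r$ to a set of length at most $4(i+2)^2|w|$. The total excess is therefore at most a constant times
\[
|w|^2\sum_{i\ge0}(i+2)^3(R+i+1)^{d-2}e^{-\eps i/4}=O(|w|^2).
\]
By \eqref{eq:laplace}, $H_f(\lambda)\ge\half(1-e^{-\eps/12})$ in this range. This proves \eqref{eq:quadratic}.

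\medskip\noindent\textbf{Step 4: all shifts.}
For $|w|\le1$ we have $|D_j(u+w)-D_j(u)|\le1$. This follows from the Lipschitz bound on $\xi$, except when $j=0$ and one point is in the ball, in which case both values lie in $[0,1]$. If $0<X\le e^\eps Y$, convexity in $Y/X$ gives
\[
\Phi(X,Y)\le\frac{(1-\lambda e^{-\eps})_+}{1-e^{-\eps}}\,(X-Y)_+ .
\]
By \eqref{eq:laplace} and the continuity of translation in $L^1$, for all sufficiently small $|w|$,
\[
H(\lambda,(0,w))\le\frac{2H(1,(0,w))}{1-e^{-\eps}}\,H_f(\lambda)\le\half H_f(\lambda).
\]
Choose $\eta\le1/12$ so small that this holds for $|w|\le\eta$ and that $2C\eta^2\le1/4$. Use the coordinates of Lemma~\ref{lem:coordinates}(a). If $(s,w)\in B$ and $0\le s<1$, then $|w|\le\eta$ and $C|w|^2\le(1-s)/4$. Since $g$ is constant in $t$ on unit cells,
\[
H(\lambda,(s,w))=sH(\lambda,(1,w))+(1-s)H(\lambda,(0,w))\le\Bigl(1-\frac{1-s}4\Bigr)H_f(\lambda).
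\]
Proposition~\ref{prop:criterion}(b) shows that $g$ is a CND for $f$.
\end{proof}

\end{document}
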